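\documentclass{amsart}
\usepackage{amsthm,amssymb,enumitem}

\newcommand{\inprod}[2]{\langle #1 \mid #2 \rangle}
\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Frobenius structures and C*-bundles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Heunen and Reyes identified the special dagger Frobenius structures among Hilbert modules over a commutative C*-algebra with bundles of C*-algebras of bounded finite dimension.
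  We give a short direct proof.
  The Frobenius law expresses the dimension of the fibres as a continuous function, which yields a vector bundle.
  The normalised C*-structures on a fibre form finitely many compact orbits, which yields local triviality of the algebras.
  The proof assumes neither paracompactness, nor specialisability, nor symmetry.
\end{abstract}
\maketitle

\section{Introduction}

\emph{Frobenius structures} are the algebras of observables of categorical quantum mechanics. Among Hilbert spaces they amount to finite-dimensional C*-algebras~\cite{vicary}. Heunen and Reyes replaced the complex numbers by $C_0(X)$, for a paracompact locally compact Hausdorff space $X$. Their main theorem~\cite[Theorem~7.7]{hr} is a monoidal equivalence between specialisable dagger Frobenius structures in Hilbert $C_0(X)$-modules and locally trivial bundles of C*-algebras of bounded finite dimension over $X$.

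Their proof has three stages. It represents arbitrary Hilbert modules as fields of Hilbert spaces, building on Takahashi~\cite{takahashi}. It then characterises dual objects. Finally it embeds a Frobenius structure $E$ into $E^* \otimes E$, to which Zito's theory of 2-C*-categories~\cite{zito} applies. Chirvasitu~\cite{chirvasitu} recently repaired the first two stages and removed paracompactness from the second. This article replaces all three by the following observations.
\begin{itemize}
  \item Two lines of algebra show that each fibre of $E$ is a C*-algebra whose \emph{dimension} is the value of a scalar (in Section~\ref{sec:frobenius}). Scalars are bounded continuous functions, so $E$ consists of the sections of an ordinary vector bundle (see Section~\ref{sec:bundles}).

  \item A finite-dimensional C*-algebra has a \emph{canonical inner product}, given by the trace of its regular representation. This makes it a special dagger Frobenius structure, and makes every $*$-isomorphism unitary (in Section~\ref{sec:frobenius}).

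  \item The C*-structures on $\C^n$ with a prescribed canonical inner product therefore form finitely many unitary \emph{orbits}. These are compact, hence closed, hence open. Local triviality follows, and with it the theorem (in Section~\ref{sec:cstarbundles}).
\end{itemize}
The resulting statement, Theorem~\ref{thm:main}, covers every locally compact Hausdorff space and every dagger Frobenius structure. The versions for completely positive maps and for commutative structures follow quickly (see Section~\ref{sec:consequences}).

No result of~\cite{hr,chirvasitu,takahashi,zito} is used. Besides the basic properties of Hilbert modules~\cite{lance} and partitions of unity on compact sets~\cite[2.12--2.13]{rudin}, we need two textbook facts. Every finite-dimensional C*-algebra is a direct sum of matrix algebras. If $K$ is a closed subgroup of a Lie group $G$, then $G \to G/K$ has a continuous section near each point~\cite[Theorem~3.58]{warner}.

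\section{Hilbert bundles}\label{sec:bundles}

This section sets up the standard dictionary between modules and vector bundles, in the manner of Swan~\cite{swan}. Fix a locally compact Hausdorff space $X$ and put $C=C_0(X)$. Hilbert $C$-modules and adjointable maps form a symmetric monoidal dagger category $\cat{Hilb}_C$, with unit $C$ and swap map $\sigma$. Inner products are linear in the second variable, and $\inprod{x \otimes y}{x' \otimes y'} = \inprod{x}{x'}\inprod{y}{y'}$.

The \emph{fibre} $E_t$ of a Hilbert $C$-module $E$ at $t \in X$ is the Hilbert space obtained from the form $\inprod{x}{y}(t)$ by dividing out null vectors and completing. Write $x(t)$ for the image of $x \in E$, so that $\|x\|=\sup_t \|x(t)\|$. An adjointable map $f$ satisfies $\inprod{fx}{fx} \leq \|f\|^2\inprod{x}{x}$~\cite[Proposition~1.2]{lance}. It thus induces operators $f_t$ with $\|f_t\| \leq \|f\|$ and $(f^\dag)_t=(f_t)^\dag$. Moreover $C_t=\C$, and $(E \otimes F)_t = E_t \otimes F_t$ via $(x \otimes y)(t)=x(t) \otimes y(t)$. Consequently:
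\begin{quote}
  \emph{an equation between morphisms, built from $\circ$, $\otimes$, $\dag$ and $\sigma$, holds if and only if it holds in every fibre.}
\end{quote}
For a \emph{scalar} $s \colon C \to C$, the function $t \mapsto s_t$ is bounded by $\|s\|$. It is continuous, because it agrees with $s(\varphi)$ wherever $\varphi \in C$ equals $1$.

\begin{definition}
  A \emph{Hilbert bundle} $V$ is a complex vector bundle over $X$ with finite-dimensional fibres and a continuous inner product. A \emph{bundle map} $f$ is a continuous fibrewise linear map over $X$; it is \emph{bounded} when $\sup_t \|f_t\|<\infty$. The continuous sections of $V$ that vanish at infinity form a Hilbert $C$-module $\Gamma_0(V)$.
\end{definition}

After multiplication by a bump function, any local section of $V$ agrees near a given point with an element of $\Gamma_0(V)$. In particular $\Gamma_0(V)_t=V_t$. We begin with a test for surjectivity.

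\begin{lemma}\label{lem:dense}
  Let $j \colon E \to \Gamma_0(V)$ be a $C$-linear map of Hilbert modules that preserves inner products. If $\{j(x)(t) \mid x \in E\}=V_t$ for all $t$, then $j$ is unitary.
\end{lemma}
\begin{proof}
  The range is closed, so it suffices to show that it is dense. Let $s \in \Gamma_0(V)$ and $\delta>0$. Cover the compact set $K=\{t \mid \|s(t)\| \geq \delta\}$ by finitely many open sets $U_i$, each with an $x_i \in E$ such that $\|s(t)-j(x_i)(t)\|<\delta$ on $U_i$. Choose $\varphi_i \geq 0$ in $C$, supported in $U_i$, whose sum is at most $1$ and equals $1$ on $K$. Then
  \[
    s-j\big(\textstyle\sum_i x_i\varphi_i\big) = \sum_i (s-j(x_i))\varphi_i + s\,(1-\sum_i\varphi_i)
  \]
  has norm at most $\delta$.
\end{proof}

\begin{lemma}\label{lem:sections}
  Let $V$ and $W$ be Hilbert bundles, and $E$ a Hilbert $C$-module.
  \begin{enumerate}[label=(\alph*)]
    \item The assignment $\Gamma_0(f)=f \circ (-)$ is a bijection from bounded bundle maps $V \to W$ to adjointable maps $\Gamma_0(V) \to \Gamma_0(W)$, and preserves adjoints.
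    \item The pointwise tensor product $\Gamma_0(V) \otimes \Gamma_0(W) \to \Gamma_0(V \otimes W)$ is unitary.
    \item If $\dim E_t$ is finite and locally constant, then the $E_t$ form a Hilbert bundle whose module of sections is unitarily isomorphic to $E$ via $x \mapsto (x(t))_t$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) The fibrewise adjoint of a bounded bundle map $f$ is bounded, and is continuous as one sees in local orthonormal frames. It provides the adjoint of $\Gamma_0(f)$. Conversely, an adjointable map $g$ has uniformly bounded fibres $g_t$, and these are the only operators with $g(s)(t)=g_t(s(t))$ for all $s$. Letting $s$ run through sections that form a frame near a given point shows that $g_t$ is continuous in $t$.

  (b) This map preserves inner products, so Lemma~\ref{lem:dense} applies.

  (c) The map $E \to E_t$ has dense range, so is onto. Given $t_0$, choose $x_1,\ldots,x_n \in E$ that form a basis at $t_0$. Their Gram matrix is continuous, so they stay independent near $t_0$, and they stay a basis because the dimension is locally constant. Inverting the Gram matrix shows that each $x \in E$ has continuous coordinates in this basis. Hence such local bases have continuous transition matrices. They define a Hilbert bundle of which each $x \in E$ is a continuous section vanishing at infinity. Now apply Lemma~\ref{lem:dense}.
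\end{proof}

\section{Frobenius structures}\label{sec:frobenius}

We recall the definitions of~\cite[Section~6]{hr}, and then examine a single fibre.

\begin{definition}
  A \emph{dagger Frobenius structure} is a monoid $(E,\mu,\eta)$ in $\cat{Hilb}_C$ that obeys the \emph{Frobenius law}
  \[
    (\mu \otimes \id) \circ (\id \otimes \mu^\dag) = (\id \otimes \mu) \circ (\mu^\dag \otimes \id).
  \]
  Its \emph{pairing} is $\varepsilon=\eta^\dag \circ \mu$. It is \emph{symmetric} if $\varepsilon \circ \sigma=\varepsilon$, and \emph{special} if $\mu \circ \mu^\dag=\id$. It is \emph{specialisable} if $\mu \circ (d \otimes d) \circ \mu^\dag=\id$ for some self-adjoint isomorphism $d$ with $\mu \circ (d \otimes \id) = d \circ \mu = \mu \circ (\id \otimes d)$. A \emph{$*$-homomorphism} is an adjointable map $f \colon E \to F$ with
  \begin{equation}\label{eq:hom}
    \mu_F \circ (f \otimes f)=f \circ \mu_E,
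    \qquad
    \varepsilon_F \circ (\id \otimes f) = \varepsilon_E \circ (f^\dag \otimes \id).
  \end{equation}
  The specialisable structures and $*$-homomorphisms form a category $\cat{Frob}_C$, which is symmetric monoidal under the usual tensor product of monoids.
\end{definition}

In~\cite{hr} the second equation of~\eqref{eq:hom} appears in transposed form, as $i \circ f = f_* \circ i$, where $i \colon E \to E^*$ is the transpose of $\varepsilon$ and $f_*$ that of $f^\dag$. Units need not be preserved.

The next lemma uses the regular representation, as Vicary does~\cite{vicary}; see also~\cite[Section~3.2]{verdon}. That units force finite dimension is known~\cite{ah}, and reading dimension off a scalar is an idea from the proof of~\cite[Theorem~5.5]{hr}. Here one calculation gives all of this.

\begin{lemma}\label{lem:fibre}
  Let $(H,\mu,\eta)$ be a dagger Frobenius structure on a Hilbert space. Write $xy=\mu(x \otimes y)$, $1=\eta(1)$, $R_x(y)=yx$, and $x^*=R_x^\dag(1)$.
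  \begin{enumerate}[label=(\alph*)]
    \item The dimension of $H$ is finite, and equals $\eta^\dag \circ \mu \circ \sigma \circ \mu^\dag \circ \eta$.
    \item With this involution and the norm $\|x\|_\infty=\|R_x\|$, the algebra $H$ is a C*-algebra. Also $\|x\| \leq \|\eta\|\,\|x\|_\infty$ and $\|x\|_\infty \leq \|\mu\|\,\|x\|$.
    \item A linear map between two such structures satisfies~\eqref{eq:hom} if and only if it is a $*$-homomorphism of C*-algebras.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Put $c=\mu^\dag(1)$ and $L_y(z)=yz$. The Frobenius law applied to $y \otimes 1$ reads $\mu^\dag(y)=(L_y \otimes \id)c$. Since $R_x^\dag=(\id \otimes \langle x|) \circ \mu^\dag$, we get $x^*=(\id \otimes \langle x|)c$ and
  \[
    R_x^\dag(y) = (\id \otimes \langle x|)(L_y \otimes \id)c = yx^*.
  \]
  Thus $R_x^\dag=R_{x^*}$. As $R_x(1)=x$, it follows that $x^{**}=x$, and that $R$ is an anti-isomorphism of $H$ onto a $*$-algebra of operators.

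  (a) For any orthonormal basis $(e_i)$ of $H$ we have $c=\sum_i e_i^* \otimes e_i$, so
  \[
    \inprod{\sigma c}{c} = \sum_i \inprod{e_i \otimes e_i^*}{c} = \sum_i \inprod{e_i}{e_i^{**}} = \sum_i 1.
  \]
  The left-hand side is the stated complex number, so the basis is finite.

  (b) A finite-dimensional $*$-algebra of operators is a C*-algebra. The inequalities come from $x=R_x(1)$ and $R_x(y)=\mu(y \otimes x)$.

  (c) We have $\varepsilon(y \otimes x)=\inprod{1}{R_x(y)}=\inprod{x^*}{y}$. So the second equation of~\eqref{eq:hom} says that $\inprod{f(x)^*}{y}=\inprod{f(x^*)}{y}$ for all $x$ and $y$.
\end{proof}

To go back from C*-algebras to Frobenius structures, we need an inner product that depends on no choices.

\begin{definition}
  Let $A$ be a finite-dimensional C*-algebra, and let $\tau(a)$ be the trace of the linear map $R_a \colon A \to A$. The \emph{canonical inner product} on $A$ is $\inprod{a}{b}_\tau=\tau(a^*b)$.
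\end{definition}

By construction $*$-isomorphisms preserve it, and that of $A \otimes B$ is the tensor product of those of $A$ and $B$. On $A=\bigoplus_k \M_{n_k}$ we have $\tau(a)=\sum_k n_k \tr(a_k)$. So it is indeed an inner product, and compares to the C*-norm by
\begin{equation}\label{eq:norms}
  \|a\|_\infty \leq \|a\|_\tau \leq \sqrt{\dim A}\;\|a\|_\infty.
\end{equation}

\begin{lemma}\label{lem:canonical}
  The canonical inner product makes $A$ a special symmetric dagger Frobenius structure, with $\|\mu\| \leq 1$ and $\|\eta\|^2=\dim A$. The involution of Lemma~\ref{lem:fibre} is the given one.
\end{lemma}
\begin{proof}
  The matrix summands are orthogonal ideals, so for the Frobenius law and speciality we may take $A=\M_n$. The matrix units are orthogonal with squared norm $n$, whence $\mu^\dag(e_{ij})=\frac1n\sum_k e_{ik} \otimes e_{kj}$. Thus $\mu \circ \mu^\dag=\id$, and both sides of the Frobenius law send $e_{ij} \otimes e_{lm}$ to $\delta_{jl}\,\mu^\dag(e_{im})$. Speciality gives $\|\mu\| \leq 1$, and $\|\eta\|^2=\tau(1)=\dim A$. Finally $\eta^\dag=\tau$ is a trace, which gives symmetry and $\inprod{ba}{b'}_\tau=\inprod{b}{b'a^*}_\tau$.
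\end{proof}

Other inner products do occur, so the proof below has to compare them with the canonical one.

\begin{example}\label{ex:nonsymmetric}
  Give $\M_2$ the inner product $\tr(a^*qb)$, where $q=\diag(q_1,q_2)=\diag(3,\frac32)$. Then $\mu^\dag(e_{ij})=\sum_k q_k^{-1} e_{ik} \otimes e_{kj}$, and the same calculation yields a special dagger Frobenius structure. It is not symmetric, as $\tr(qe_{12}e_{21}) \neq \tr(qe_{21}e_{12})$. So speciality does not imply symmetry, contrary to a remark in~\cite[Section~6]{hr}.
\end{example}

\section{C*-bundles}\label{sec:cstarbundles}

This section lets the fibre vary and proves the theorem. The bundles in question are those of~\cite[Definitions~7.2 and~7.6]{hr}.

\begin{definition}
  A \emph{finite C*-bundle} is a bundle $A \to X$ of C*-algebras of bounded finite dimension that is locally trivial: each $t_0 \in X$ has an open neighbourhood $U$ and a homeomorphism $U \times A_{t_0} \to A|_U$ over $U$ that is a $*$-isomorphism on each fibre. With the bundle maps that are fibrewise $*$-homomorphisms, and the fibrewise tensor product, these form a symmetric monoidal category $\cat{FCstarBundle}_X$.
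\end{definition}

A Frobenius structure will at first only give a vector bundle with continuous operations. The key step is that this is enough.

\begin{lemma}\label{lem:rigid}
  Let $V$ be a vector bundle of bounded rank whose fibres are C*-algebras, with continuous multiplication and involution. Then $V$ is a finite C*-bundle.
\end{lemma}
\begin{proof}
  Let $t_0 \in X$ and $n=\dim V_{t_0}$. The canonical inner product is continuous, being a polynomial in the operations. By Gram--Schmidt we may trivialise the vector bundle over a neighbourhood $U$ of $t_0$ so that it becomes the standard inner product of $\C^n$.

  Let $S$ be the set of all pairs of a multiplication and an involution that make $\C^n$ a C*-algebra whose canonical inner product is the standard one. Topologise $S$ by structure constants. The fibres of $V$ then define a continuous map $s \colon U \to S$. The unitary group $G$ of $\C^n$ acts continuously on $S$ by transport of structure. Every $*$-isomorphism between members of $S$ is unitary, so the orbits are the isomorphism classes. There are finitely many, because $n$ is a sum of positive squares in only finitely many ways. Each orbit is compact, hence closed, and \emph{therefore each orbit is open} in $S$.

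  So we may shrink $U$ until $s(U)$ lies in the orbit of $s(t_0)$. By compactness that orbit is homeomorphic to $G/K$, where $K$ is the stabiliser of $s(t_0)$. Shrinking $U$ again and composing $s$ with a local section of $G \to G/K$ gives a continuous map $u \colon U \to G$ with $s(t)=u(t) \cdot s(t_0)$. This says that $u(t) \colon V_{t_0} \to V_t$ is a $*$-isomorphism, so $(t,a) \mapsto (t,u(t)a)$ is the required trivialisation.
\end{proof}

\begin{remark}
  The statement of Lemma~\ref{lem:rigid} is classical. The usual proof lifts matrix units to nearby fibres and goes back to Fell~\cite{fell}; compare~\cite{zito} and~\cite[Lemma~7.5]{hr}. Orbits of structure constants are familiar from deformation theory, where rigidity comes from vanishing cohomology~\cite{gerstenhaber}, and from the study of Lie algebra bundles~\cite{kiranagi}. Above, the canonical inner product reduces the group to a compact one, so that counting orbits replaces both lifting and cohomology.
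\end{remark}

The canonical inner product of a finite C*-bundle is constant in each local trivialisation, and so makes it a Hilbert bundle. We always use this inner product to form $\Gamma_0$. (The unweighted trace of~\cite[Lemma~7.3]{hr} gives uniformly equivalent norms, and hence a naturally isomorphic functor.)

\begin{theorem}\label{thm:main}
  For every locally compact Hausdorff space $X$, the functor
  \[
    \Gamma_0 \colon \cat{FCstarBundle}_X \longrightarrow \cat{Frob}_{C_0(X)}
  \]
  is an equivalence of symmetric monoidal categories. Each $\Gamma_0(A)$ is special and symmetric, and every dagger Frobenius structure, specialisable or not, is $*$-isomorphic to one of these.

  If the morphisms are enlarged to all bounded bundle maps and all adjointable maps, then $\Gamma_0$ is an equivalence of symmetric monoidal dagger categories.
\end{theorem}
\begin{proof}
  \emph{Objects.} Let $A$ be a finite C*-bundle. Its multiplication $A \otimes A \to A$ and unit $X \times \C \to A$ are bundle maps, bounded by Lemma~\ref{lem:canonical}. By Lemma~\ref{lem:sections}(a,b) they induce adjointable maps $\mu$ and $\eta$ on $\Gamma_0(A)$. These form a special symmetric dagger Frobenius structure, because they do so in every fibre.

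  \emph{Morphisms.} A $*$-homomorphism contracts C*-norms, so by~\eqref{eq:norms} every morphism of finite C*-bundles is bounded. By Lemma~\ref{lem:sections}(a), every adjointable map $\Gamma_0(A) \to \Gamma_0(B)$ is $\Gamma_0(f)$ for a unique bounded bundle map $f$. By Lemmas~\ref{lem:fibre}(c) and~\ref{lem:canonical}, it satisfies~\eqref{eq:hom} exactly when every $f_t$ is a $*$-homomorphism. So $\Gamma_0$ is well-defined, full, and faithful.

  \emph{Tensor products.} We have $\Gamma_0(X \times \C)=C$, and Lemma~\ref{lem:sections}(b) gives unitaries $\Gamma_0(A) \otimes \Gamma_0(B) \to \Gamma_0(A \otimes B)$. These are the identity on every fibre. Hence they are $*$-isomorphisms, natural, and compatible with associators, unitors, and swap maps.

  \emph{Essential surjectivity.} Let $(E,\mu,\eta)$ be any dagger Frobenius structure. By Lemma~\ref{lem:fibre}, each $E_t$ is a C*-algebra whose dimension is the value at $t$ of the scalar $\eta^\dag \circ \mu \circ \sigma \circ \mu^\dag \circ \eta$. So $\dim E_t$ is bounded and continuous, and hence locally constant. By Lemma~\ref{lem:sections} we may take $E=\Gamma_0(V)$ for a Hilbert bundle $V$, with $\mu$ and $\eta$ given by bundle maps. Thus the multiplication and unit of $V$ are continuous, and so is its involution $x^*=R_x^\dag(1)$. By Lemma~\ref{lem:rigid}, $V$ is a finite C*-bundle. Call it $A$ when it carries the canonical inner product instead of the original one. With $N=\sup_t \dim E_t$, Lemma~\ref{lem:fibre}(b) and~\eqref{eq:norms} give
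  \[
    \|x\| \leq \|\eta\|\,\|x\|_\tau
    \qquad\text{and}\qquad
    \|x\|_\tau \leq \sqrt{N}\,\|\mu\|\,\|x\|
  \]
  in every fibre. So the identity $V \to A$ and its inverse are bounded. They induce an isomorphism $w \colon E \to \Gamma_0(A)$, which is a $*$-isomorphism by Lemma~\ref{lem:fibre}(c).

  \emph{Daggers.} On the enlarged categories $\Gamma_0$ is full, faithful, and dagger-preserving by Lemma~\ref{lem:sections}(a). Its monoidal structure maps are unitary, and each $E$ is unitarily isomorphic to some $\Gamma_0(A)$ through $w \circ (w^\dag \circ w)^{-1/2}$.
\end{proof}

\begin{remark}
  In~\cite[Theorem~7.7]{hr} the first equivalence is itself said to be one of dagger categories. This has to be read as in the last sentence of Theorem~\ref{thm:main}, or as in Corollary~\ref{cor:cp} below, because $*$-homomorphisms alone admit no dagger. Already over a point there are many $*$-homomorphisms $\C \to \M_2$, but only one $\M_2 \to \C$.
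\end{remark}

\section{Consequences}\label{sec:consequences}

We close with two companions of the theorem, neither of which is needed for its proof. The first corresponds to~\cite[Theorem~7.10]{hr}. The CP*-construction~\cite{chk} on $\cat{Hilb}_C$ has as objects the special symmetric dagger Frobenius structures; by Example~\ref{ex:nonsymmetric}, symmetry must be imposed. Its morphisms are the adjointable maps $f \colon E \to F$ for which
\[
  T_f=(\id \otimes \mu_F) \circ (\id \otimes f \otimes \id) \circ (\mu_E^\dag \otimes \id)
\]
has the form $g^\dag \circ g$.

\begin{corollary}\label{cor:cp}
  The functor $\Gamma_0$ is a monoidal dagger equivalence from finite C*-bundles, with bounded fibrewise completely positive maps, to the CP*-construction on $\cat{Hilb}_C$.
\end{corollary}
\begin{proof}
  Let $E$ be special and symmetric. In a fibre, use the notation of Lemma~\ref{lem:fibre} and put $\phi=\eta^\dag$. Then $\inprod{y}{z}=\phi(zy^*)=\phi(y^*z)$ by symmetry, and $\sum_i e_i^*e_i=\mu(c)=1$ by speciality. Hence
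  \[
    \tau(x)=\sum_i \inprod{e_i}{e_ix}=\sum_i \phi(e_i^*e_ix)=\phi(x).
  \]
  So the inner product is the canonical one, and the $*$-isomorphism $w$ is unitary.

  For $f \colon \Gamma_0(A) \to \Gamma_0(B)$, the map $T_f$ has the form $g^\dag \circ g$ exactly when $\inprod{z}{T_fz} \geq 0$ for all $z$~\cite[Lemma~4.1]{lance}, that is, when it is positive in every fibre. In a fibre $(\langle a| \otimes \id)\mu^\dag(a')=a^*a'$, so
  \[
    \inprod{a \otimes b}{(T_f)_t(a' \otimes b')} = \inprod{b}{f_t(a^*a')\,b'}.
  \]
  Thus $(T_f)_t$ is positive exactly when all matrices $[f_t(a_i^*a_j)]$ are, which is complete positivity of $f_t$. Tensor products and daggers are handled by Theorem~\ref{thm:main}.
\end{proof}

The second corresponds to~\cite[Theorem~8.6]{hr}. Here a \emph{finite covering} is a covering whose fibres have bounded finite cardinality and may be empty.

\begin{corollary}
  Commutative dagger Frobenius structures in $\cat{Hilb}_C$, with unital $*$-homomorphisms, are dually equivalent to finite coverings of $X$.
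\end{corollary}
\begin{proof}
  Commutativity and unitality are fibrewise conditions, so by Theorem~\ref{thm:main} we may work with C*-bundles that are locally $U \times \C^n$. The unital $*$-homomorphisms $\C^n \to \C^m$ correspond to the finitely many functions $\{1,\ldots,m\} \to \{1,\ldots,n\}$, so a continuous family of them is locally constant. This applies to both transition functions and morphisms. Hence taking spectra fibrewise and taking function algebras fibrewise are mutually inverse equivalences.
\end{proof}

\end{document}
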